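\documentclass[a4paper,onecolumn,11pt]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\proj}[2]{|#1\rangle\!\langle #2|}

\begin{document}
\title{\Large\sc Nearly Optimal Perturbation Bounds\\
for Fixed Points of Quantum Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
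We determine, up to a logarithmic factor, how sensitive the fixed points of a quantum channel can be, given the dimension $d$, the largest rank $r$ of a stationary state, and the distance $\delta$ between $1$ and the rest of the spectrum. In the first part we bound the condition number of Szehr and Wolf by $O((d+r^2)/\delta)$, where the best earlier bound was $O(d^2/\delta)$. For all $d$ and $r$ we construct channels for which it is $\Omega((d+r^2/\log 2r)/\delta)$. The optimal exponent of the dimension is therefore two, whereas for classical chains it is one. For a unique stationary state of rank $o(\sqrt d)$ the worst case is $(4+o(1))\,d/\delta$.

In the second part we show that every process whose only stationary state is pure mixes in time $O(d/\delta)$. This yields perturbation bounds at finite times, for discrete and for continuous evolutions.
\end{abstract}
\maketitle

\section{Introduction}

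A memoryless open quantum system is described by the repeated action of a quantum channel, and what is observed at late times is governed by the fixed points of that channel. In dissipative computation and state preparation \cite{VWC,Kraus} the fixed point is the output of the procedure, and it is often a pure state. Since no channel is implemented exactly, one wants to know how far the fixed point moves when the channel is changed.

Szehr and Wolf \cite{SW}, extending Schweitzer's classical theory \cite{Schweitzer}, proved an inequality
\begin{equation}\label{eq:target}
\|\rho_1-\rho_2\|_1\le\kappa\,\|\cT_1-\cT_2\|_{1\to1}
\end{equation}
for stationary states $\rho_i$ of positive, trace-preserving maps $\cT_i$ on $d\times d$ matrices. Their condition number $\kappa$ depends only on $\cT_1$. If $\delta$ is the distance from $1$ to the other eigenvalues of $\cT_1$, their Thm.~3 states that
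\begin{equation}\label{eq:SW}
\frac1\delta\le\kappa\le\frac{2(5\pi/3+2\sqrt2)\,d^3}{\delta}.
\end{equation}
The upper bound comes from a resolvent estimate for power-bounded operators due to Zarouf \cite{Zarouf}, which sharpened one of Davies and Simon \cite{DS}. Szehr \cite{Szehr} improved that estimate and thereby reduced $d^3$ to $d^2$. The best constant we know of follows from the resolvent bound of Szehr and Zarouf \cite{SZ} and gives $\kappa\le 3\sqrt{e^2-1}\,d^2/\delta\approx7.6\,d^2/\delta$. For an irreducible classical chain on $d$ states, Seneta's bound \cite{Seneta} gives $\kappa\le(d-1)/\delta$.

The quantum estimates just quoted treat the channel as a power-bounded operator on a space of dimension $d^2$ and make no other use of positivity. They leave open whether a channel can be substantially worse conditioned than a classical chain with the same $d$ and $\delta$. We are not aware of an earlier example in which $\kappa\delta$ grows faster than linearly in $d$.

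We show that the answer depends on the largest rank $r$ of a stationary state. The worst value of $\kappa\delta$ lies between constant multiples of
\[
d+\frac{r^2}{\log 2r}\qquad\text{and}\qquad d+r^2 .
\]
The precise statement is in Sec.~\ref{sec:main}. The upper bound is proved in Sec.~\ref{sec:upper}. Its main ingredient is a Lyapunov function, built from operator concave functions, which shows that the transient part of the evolution contributes only linearly. In Sec.~\ref{sec:lower} we construct channels whose non-unit eigenvalues all vanish and whose condition number is nevertheless almost quadratic. Sec.~\ref{sec:four} identifies the asymptotically optimal constant for small rank, and Sec.~\ref{sec:finite} treats finite times.

\section{Preliminaries}

\subsection{Evolutions and their stationary states}\label{sec:prelim}

We follow the notation of \cite{SW}. Let $\cM_d$ be the space of complex $d\times d$ matrices, $d\ge2$. A \emph{state} is a positive semidefinite matrix of unit trace, and a \emph{channel} is a completely positive, trace-preserving linear map. Our upper bounds hold for all positive, trace-preserving maps, and our examples are channels. Logarithms are natural.

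Let $\cT\ne\id$ be positive and trace-preserving on $\cM_d$, with dual $\cT^*$. The limit $\cT^\infty:=\lim_n\frac1n\sum_{k=1}^n\cT^k$ is the spectral projection onto the fixed points of $\cT$. It is again positive and trace-preserving. We put
\[
\cZ(\cT):=(\id-\cT+\cT^\infty)^{-1},\qquad
\delta(\cT):=\min\{|1-\lambda| : \lambda\in{\rm spec}[\cT]\setminus\{1\}\},
\]
and omit the argument $\cT$ when it is clear. The definition gives
\begin{equation}\label{eq:Zid}
\cZ\circ\cT^\infty=\cT^\infty,\qquad \cZ\circ(\id-\cT)=\id-\cT^\infty .
\end{equation}

Let $P$ be the support projection of $\cT^\infty(\1)$, and set
\[
Q:=\1-P,\qquad r:=\operatorname{rank}P,\qquad m:=d-r .
\]
Every stationary state satisfies $\rho=\cT^\infty(\rho)\le\cT^\infty(\1)$. Hence $r$ is the largest rank of a stationary state.

We recall the standard splitting into a recurrent and a transient part. The space $P\cM_dP$ is spanned by the matrices with $0\le X\le\cT^\infty(\1)$, so it is invariant under $\cT$. If $0\le Y\le Q$, then $\tr[\cT^*(Y)P]=\tr[Y\cT(P)]=0$, so $\cT^*(Y)$ is supported in $Q$. Thus $\cT^*$ restricts to a positive map
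\[
\Psi:Q\cM_dQ\to Q\cM_dQ\qquad\text{with}\qquad\Psi(Q)\le Q .
\]
Suppose $m\ge1$. The sequence $\Psi^n(Q)$ decreases to $(\cT^\infty)^*(Q)$, whose trace is $\tr[Q\cT^\infty(\1)]=0$. So $\Psi^n\to0$, and the spectral radius $\mu$ of $\Psi$ is less than one. By the Perron--Frobenius theorem for positive maps \cite{EHK}, $\mu$ is an eigenvalue of $\Psi$, and hence of $\cT$. Therefore
\begin{equation}\label{eq:PF}
1-\mu\ge\delta .
\end{equation}

\subsection{Norms and the condition number}

We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_{1\to1}$ for the norm it induces on maps. Positive, trace-preserving maps have $\|\cT\|_{1\to1}=1$. The contraction coefficient of a linear map $\cL$ is
\begin{equation}\label{eq:tau}
\tau(\cL):=\sup_{\substack{\sigma=\sigma^\dagger\ne0\\ \tr\sigma=0}}\frac{\|\cL(\sigma)\|_1}{\|\sigma\|_1}
=\frac12\sup_{\varphi,\psi}\|\cL(\varphi-\psi)\|_1 ,
\end{equation}
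where $\varphi,\psi$ range over states. The equality follows by splitting $\sigma$ into its positive and negative parts.

Thm.~1 of \cite{SW} says that Eq.~\eqref{eq:target} holds with $\kappa=\tau(\cZ(\cT_1))$ whenever $\rho_2$ is stationary for $\cT_2$ and $\rho_1=\cT_1^\infty(\rho_2)$. It rests on the identity
\begin{equation}\label{eq:identity}
\rho_1-\rho_2=\cZ(\cT_1)\circ(\cT_1-\cT_2)(\rho_2).
\end{equation}
If the stationary state of $\cT$ is unique, then $\cT^\infty$ vanishes on traceless matrices. In that case Eq.~\eqref{eq:Zid} gives, for every traceless Hermitian $\sigma\ne0$,
\begin{equation}\label{eq:test}
\tau(\cZ)\ge\frac{\|\sigma\|_1}{\|\sigma-\cT(\sigma)\|_1}.
\end{equation}

Finally, for every state $\rho$ there is a state $\rho'$ supported in $P$ with
\begin{equation}\label{eq:gentle}
\|\rho-\rho'\|_1\le2\sqrt{\tr[Q\rho]} .
\end{equation}
This is the gentle measurement lemma. It is trivial if $\tr[Q\rho]=1$. Otherwise, project a purification of $\rho$ by $P\otimes\1$ and normalize it. The two vectors have squared overlap $1-\tr[Q\rho]$, and the partial trace contracts the trace norm.

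\section{Stability of Fixed Points}

\subsection{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\cT\neq\id$ be a positive, trace-preserving map on $\cM_d$, and let $r$ be the largest rank of its stationary states. Then
\[
\tau(\cZ(\cT))\le\frac{\min\{\,44(d-r)+6r^2,\ 5d^2\,\}}{\delta(\cT)} .
\]
\item[(b)] For all $d\ge2$, $1\le r\le d$ and $0<\delta\le1$ there is a channel $\cT$ on $\cM_d$ with ${\rm spec}[\cT]=\{1,1-\delta\}$, whose stationary state is unique and has rank $r$, such that
\[
\tau(\cZ(\cT))\ge\frac1\delta\,\max\Big\{d-r,\ \frac{r^2}{201\log 2r}\Big\}.
\]
\item[(c)] Let $\kappa(d,r)$ be the supremum of $\delta(\cT)\,\tau(\cZ(\cT))$ over all channels on $\cM_d$ whose stationary state is unique and has rank $r$. If $d\to\infty$ and $r^2/d\to0$, then
\[
\kappa(d,r)=(4+o(1))\,d .
\]
The same holds with positive, trace-preserving maps in place of channels.
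\end{enumerate}
\end{theorem}

\begin{remark}
(i) Parts (a) and (b) agree up to a constant factor when $r=O(\sqrt d)$, and up to a factor $O(\log 2r)$ in general. The case $r=d$ shows that $d^3$ in Eq.~\eqref{eq:SW} cannot be replaced by $O(d^\alpha)$ for any $\alpha<2$. In particular, Seneta's linear bound does not extend to channels with any constant.

(ii) No other choice of condition number avoids the lower bounds. Let $\cT_1$ be a channel with unique stationary state $\rho_1$, and suppose that Eq.~\eqref{eq:target} holds with some $\kappa$ for all channels $\cT_2$. Take $\cT_2=(1-t)\cT_1+t\tr[\,\cdot\,]\varphi$ for a state $\varphi$, so that $\|\cT_1-\cT_2\|_{1\to1}\le2t$. Dividing Eq.~\eqref{eq:identity} by $t$ and letting $t\to0$ gives $\|\cZ(\cT_1)(\rho_1-\varphi)\|_1\le2\kappa$. By Eq.~\eqref{eq:tau}, $\kappa\ge\tau(\cZ(\cT_1))/2$.
\end{remark}

\subsection{Upper bounds on $\tau(\cZ)$}\label{sec:upper}

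On the recurrent part we use a resolvent estimate. Its order of magnitude is known \cite{Szehr,SZ}, and the proof follows the Wiener algebra method of \cite{Nikolski,Szehr,SZ}. We include it because a slightly different estimate of the Blaschke product gives a smaller constant.

\begin{proposition}\label{prop:resolvent}
Let $A$ be a contraction on a complex normed space of dimension $D\ge1$, with eigenvalues $\lambda_1,\dots,\lambda_D\ne1$ counted with multiplicity. Then
\[
\|(\id-A)^{-1}\|\le\tfrac52\,\Sigma,\qquad\text{where}\qquad\Sigma:=\sum_{j=1}^D\frac1{|1-\lambda_j|}.
\]
\end{proposition}

\begin{proof}
Let $u>0$ and $s:=(1+u)^{-1/2}$, and define
\[
B(z):=\prod_{j=1}^D\frac{z-s\lambda_j}{1-s\bar\lambda_jz},\qquad
h(z):=\frac{1-B(sz)/B(s)}{1-z}=\sum_{k\ge0}h_kz^k .
\]
The function $h$ is holomorphic for $|z|<s^{-2}$. The Cayley--Hamilton theorem gives $B(sA)=0$. Hence $h(A)=(\id-A)^{-1}$, and $\|(\id-A)^{-1}\|\le\sum_k|h_k|$.

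We have $h(z/s)=\frac{s}{B(s)}\frac{B(z)-B(s)}{z-s}$, and $|B|=1$ on the unit circle. Parseval's identity and the Poisson formula at the point $s$ therefore give
\[
\sum_k s^{-2k}|h_k|^2=\frac{s^2}{|B(s)|^2}\cdot\frac{1-|B(s)|^2}{1-s^2}=\frac{|B(s)|^{-2}-1}{u}.
\]
Moreover,
\[
|B(s)|^{-2}=\prod_{j=1}^D\frac{|1+u-\lambda_j|^2}{(1+u)|1-\lambda_j|^2}\le\frac{e^{2u\Sigma}}{1+u}.
\]
Since $\sum_ks^{2k}=(1+u)/u$, the Cauchy--Schwarz inequality yields $\sum_k|h_k|\le u^{-1}(e^{2u\Sigma}-1)^{1/2}$. Take $u=4/(5\Sigma)$ and use $e^{8/5}<5$.
\end{proof}

We apply this to the restriction $A$ of $\cT$ to $P\cM_dP\cap\ker\cT^\infty$, a space of dimension at most $r^2-1$. For $\sigma\in P\cM_dP$ we have $\cZ(\sigma)=\cT^\infty(\sigma)+(\id-A)^{-1}(\sigma-\cT^\infty(\sigma))$. As $\delta\le2$, it follows that
\begin{equation}\label{eq:recurrent}
\|\cZ(\sigma)\|_1\le\Big(1+\frac{5(r^2-1)}\delta\Big)\|\sigma\|_1\le\frac{5r^2}\delta\|\sigma\|_1
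\qquad(\sigma\in P\cM_dP).
\end{equation}
The same argument on all of $\ker\cT^\infty$ gives $\tau(\cZ)\le5d^2/\delta$.

The transient map $\Psi$ acts on a space of dimension $m^2$, but positivity allows a bound that is linear in $m$. We start from a matrix $X>0$ that $\Psi$ contracts by a fixed factor. Such linear Lyapunov functions are a familiar tool, see e.g.\ \cite{BPT}. The bounds they give directly depend on the ratio of the extreme eigenvalues of $X$, which the spectrum of $\Psi$ does not control. We remove this dependence by applying to $X$ a bounded, operator concave function that rises by a definite amount near each eigenvalue of $X$.

\begin{lemma}\label{lem:lyapunov}
Let $\Psi$ be any positive map on $\cM_m$ with spectral radius $\mu<1$. If $H$ is positive definite and $\Psi(H)\le H$, then
\[
\sum_{n\ge0}\Psi^n(H)\le m\,\frac{1+\sqrt\mu}{1-\sqrt\mu}\,H\le\frac{4m}{1-\mu}\,H .
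\]
\end{lemma}

\begin{proof}
Replacing $\Psi$ by the similar map $Y\mapsto H^{-1/2}\Psi(H^{1/2}YH^{1/2})H^{-1/2}$, we may assume $H=\1$. Fix $s\in(\sqrt\mu,1)$ and put $X:=\sum_{n\ge0}s^{-2n}\Psi^n(\1)$. Then $X\ge\1$ and $\Psi(X)\le s^2X$. For $t>0$ let $f_t(x):=x/(x+t)$. We claim that
\begin{equation}\label{eq:jensen}
\Psi(f_t(X))\le f_t(s^2X).
\end{equation}
The map $\tilde\Psi(Y\oplus c):=\Psi(Y)+c\,(\1-\Psi(\1))$ from $\cM_m\oplus\C$ to $\cM_m$ is positive and unital. Choi's inequality \cite{Choi74} states that any such map satisfies $\tilde\Psi(G^{-1})\ge\tilde\Psi(G)^{-1}$ for positive definite $G$. For $G=(X+t\1)\oplus t$ it gives
\[
\Psi(f_t(X))=\1-t\,\tilde\Psi(G^{-1})\le\1-t\,(\Psi(X)+t\1)^{-1}\le\1-t\,(s^2X+t\1)^{-1},
\]
which is Eq.~\eqref{eq:jensen}.

Let $x_1,\dots,x_m$ be the eigenvalues of $X$ and set $W:=\sum_{i=1}^mf_{sx_i}(X)$. Then $W\le m\1$, and
\[
W-\Psi(W)\ge\sum_{i=1}^m\big(f_{sx_i}(X)-f_{sx_i}(s^2X)\big).
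\]
The right-hand side is a function of $X$. At the eigenvalue $x_j$ every summand is nonnegative, and the summand $i=j$ equals $\frac1{1+s}-\frac s{1+s}$. Hence $W-\Psi(W)\ge\frac{1-s}{1+s}\1$. Applying the positive map $\sum_n\Psi^n=(\id-\Psi)^{-1}$ gives
\[
\frac{1-s}{1+s}\sum_{n\ge0}\Psi^n(\1)\le W\le m\1 .
\]
Letting $s\to\sqrt\mu$ proves the first inequality. The second follows from $(1+\sqrt\mu)^2\le4$.
\end{proof}

With $H=Q$, the lemma bounds the expected time spent in the transient subspace. Applying it to multiples of $\Psi$ also controls the tail. Define
\[
p_n:=\max_{\rho}\tr[Q\cT^n(\rho)],
\]
where the maximum is over states.

\begin{proposition}\label{prop:tail}
Let $\cT$ be positive and trace-preserving, with $m=d-r\ge1$. For all $n\ge0$ and $0<\theta<1$,
\begin{equation}\label{eq:tail}
p_n\le(1+4m\theta)\,(1-\theta)^{-4m}\,e^{-\theta\delta(n+1)} .
\end{equation}
In particular,
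\begin{equation}\label{eq:tailhalf}
p_n\le48^m\,e^{-\delta(n+1)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi$ and $\mu$ be as in Sec.~\ref{sec:prelim}, put $\gamma:=1-\mu$, and let $0\le t<\gamma$. Since $(e^t-1)\mu\le(e^t-1)(1-t)\le t$, the spectral radius $e^t\mu$ of $e^t\Psi$ satisfies $1-e^t\mu\ge\gamma-t>0$. The matrix $H_t:=\sum_{k\ge0}e^{kt}\Psi^k(Q)$ obeys $H_t\ge Q$ and $e^t\Psi(H_t)\le H_t$. Lemma~\ref{lem:lyapunov}, applied to $e^t\Psi$ and $H_t$, gives
\begin{equation}\label{eq:tilted}
\sum_{k\ge0}(k+1)e^{kt}\Psi^k(Q)\le\frac{4m}{\gamma-t}\,H_t .
\end{equation}

Fix a state $\rho$. The numbers $q_k:=\tr[Q\cT^k(\rho)]=\tr[\Psi^k(Q)\rho]$ are nonincreasing and lie in $[0,1]$. Put $F(t):=\sum_kq_ke^{(k+1)t}$. By Eq.~\eqref{eq:tilted}, $F'(t)\le\frac{4m}{\gamma-t}F(t)$. By the lemma with $H=Q$, $F(0)\le4m/\gamma$. Integration gives
\[
F(t)\le\frac{4m}\gamma\,(1-t/\gamma)^{-4m}.
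\]
On the other hand, $tF(t)\ge q_n\sum_{k=0}^nte^{(k+1)t}\ge q_n(e^{(n+1)t}-1)$. For $t=\theta\gamma$ we obtain
\[
q_ne^{\theta\gamma(n+1)}\le1+tF(t)\le(1+4m\theta)(1-\theta)^{-4m}.
\]
Since $\gamma\ge\delta$ by Eq.~\eqref{eq:PF}, this proves Eq.~\eqref{eq:tail}. For Eq.~\eqref{eq:tailhalf}, take $\theta=1/2$ and use $1+2m\le3^m$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(a)]
The bound $5d^2/\delta$ was proved above, and it settles the case $m=0$. Let $m\ge1$, and let $\sigma=(\varphi-\psi)/2$ for states $\varphi,\psi$. By Eq.~\eqref{eq:Zid},
\[
\cZ(\sigma)=\sum_{k=0}^{n-1}(\cT^k-\cT^\infty)(\sigma)+\cZ(\cT^n(\sigma)).
\]
The sum has trace norm at most $cn$, where $c=2$ in general and $c=1$ if the stationary state is unique. Apply Eq.~\eqref{eq:gentle} to $\cT^n(\varphi)$ and $\cT^n(\psi)$. This gives a decomposition $\cT^n(\sigma)=\sigma'+\sigma''$ into traceless Hermitian matrices with
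\[
\sigma'\in P\cM_dP,\qquad\|\sigma'\|_1\le1,\qquad\|\sigma''\|_1\le2\sqrt{p_n}.
\]
We bound $\cZ(\sigma')$ by Eq.~\eqref{eq:recurrent} and $\cZ(\sigma'')$ by the definition of $\tau$. Taking the supremum over $\varphi$ and $\psi$ gives
\begin{equation}\label{eq:bootstrap}
(1-2\sqrt{p_n})\,\tau(\cZ)\le cn+\frac{5r^2}\delta .
\end{equation}
For $n=\lfloor18m/\delta\rfloor$, Eq.~\eqref{eq:tailhalf} yields $p_n\le(48e^{-9})^m<1/144$. Therefore
\[
\tau(\cZ)\le\frac65\cdot\frac{36m+5r^2}\delta\le\frac{44m+6r^2}\delta .\qedhere
\]
\end{proof}

\subsection{Ill-conditioned channels with trivial spectrum}\label{sec:lower}

The main step towards part (b) is the following construction.

\begin{proposition}\label{prop:example}
For every $r\ge10$ there is a channel $\cT$ on $\cM_r$ that is nilpotent on the traceless matrices, has a stationary state of full rank, and satisfies
\[
\tau(\cZ(\cT))\ge\frac{r^2}{201\log r}.
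\]
\end{proposition}

Nilpotency on the traceless matrices implies that ${\rm spec}[\cT]=\{0,1\}$ and that the stationary state is unique.

The idea is as follows. A particle that advances along $b$ sites with probability $1-a$ per step needs a time $b/(1-a)$ to leave them. Each site, however, contributes an eigenvalue $a$ close to $1$. A diagonal unitary rotates the coherences so that each such eigenvalue becomes one of the $b$ eigenvalues of a cyclic shift of total weight $a^b$. If $1-a$ is a large multiple of $(\log b)/b$, this weight is polynomially small. A very weak coupling to a parallel path of weight one and opposite sign then cancels it exactly, and the cycle becomes nilpotent. The coherences of a single shift on $\C^{2b}$ supply all $b$ parallel paths. A small amount of depolarizing noise restores complete positivity.

That small perturbations can make an operator with large spectrum nilpotent is well known in operator theory \cite{Herrero}. The closest Markov chain examples we know are those of Mehta and Schulman \cite{MS}. By a different construction they obtain doubly stochastic $n\times n$ matrices with vanishing non-unit eigenvalues and edge expansion at most $1/\sqrt n$.

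\begin{proof}
Let $b$ be the largest odd integer with $3b<r$. Then $b\ge3$ and $r\le3b+6\le5b$. Set
\[
\epsilon:=r^{-2},\qquad\eta:=r^{-4},\qquad a:=\eta^{2/b},\qquad\omega:=e^{2\pi i/b}.
\]
Decompose $\C^r=\cH_1\oplus\cH_2\oplus\cH_3$ with dimensions $b$, $2b$ and $r-3b\ge1$. Let $e_{j,k}$, $0\le j,k<b$, be matrix units on $\cH_1$, and let $g_{j,k}$, $0\le j,k<2b$, be matrix units on $\cH_2$. Fix a pure state $\chi$ on $\cH_3$. We regard all of these as elements of $\cM_r$. Define
\[
U:=\sum_{j=0}^{b-1}\omega^je_{j,j},\qquad
S:=\sum_{j=0}^{b-2}e_{j+1,j},\qquad
R:=\sum_{j=0}^{2b-2}g_{j+1,j},
\]
and the completely positive, trace non-increasing map
\[
\Phi(X):=a\,UXU^\dagger+(1-a)\,USXS^\dagger U^\dagger+RXR^\dagger .
\]

\emph{Step 1: cycles and paths.}
For $0\le k<b$ and $0\le l<b/2$ put
\[
f_{k,l}:=e_{(k+l)\bmod b,\;k},\qquad f_{k,-l}:=f_{k,l}^\dagger .
\]
Since $b$ is odd, the $f_{k,l}$ with $|l|<b/2$ list every matrix unit of $\cH_1$ exactly once. We have
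\[
\Phi(e_{j,k})=\omega^{j-k}\big(a\,e_{j,k}+(1-a)\,e_{j+1,k+1}\big),
\]
where the last term is absent if one of its indices equals $b$. Thus $\Phi(f_{k,l})-a\omega^lf_{k,l}$ is a multiple of $f_{k+1,l}$, and it is zero for $k=b-1$. For $0\le k<b$ define
\begin{align*}
x_{k,t}&:=b^{-1/2}\sum_{|l|<b/2}\omega^{lt}f_{k,l}&&(t\in\mathbb Z/b\mathbb Z),\\
y_{k,t}&:=2^{-1/2}\big(g_{b+t,\,b+t-k-1}+g_{b+t-k-1,\,b+t}\big)&&(1\le t\le b-1).
\end{align*}
These matrices are Hermitian and orthonormal in the Hilbert--Schmidt inner product. Their traces are $\tr x_{k,t}=b^{-1/2}$ and $\tr y_{k,t}=0$.

Let $V_k$ be the span of all $x_{j,t}$ and $y_{j,t}$ with $j\ge k$, and let $V_b:=\{0\}$. The space $V_0$ contains all matrices supported on $\cH_1$. By construction,
\begin{equation}\label{eq:shifts}
\Phi(x_{k,t})\in a\,x_{k,t+1}+V_{k+1},\qquad
\Phi(y_{k,t})=\begin{cases}y_{k,t+1},&t<b-1,\\0,&t=b-1.\end{cases}
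\end{equation}

\emph{Step 2: cancelling the cycles.}
Define the Hermiticity-preserving maps
\[
\cF(X):=\eta\sum_{k=0}^{b-1}\Big(\tr[x_{k,0}X]\,y_{k,1}-\tr[y_{k,b-1}X]\,x_{k,0}\Big),\qquad\cN:=\Phi+\cF .
\]
We claim that $\cN$ is nilpotent. Each $V_k$ is invariant under $\Phi$ and $\cF$, so it is enough to consider the successive quotients of $\cM_r\supset V_0\supset\dots\supset V_b$.

On $\cM_r/V_0$ the map $\cF$ vanishes. The map $\Phi^{2b}$ vanishes there too, because $R^{2b}=0$ implies that its range is supported on $\cH_1$.

On $V_k/V_{k+1}$ we drop the index $k$. By Eq.~\eqref{eq:shifts}, $\cN$ acts there as
\[
x_0\mapsto ax_1+\eta y_1,\qquad x_t\mapsto ax_{t+1}\ \ (t\ne0),\qquad
y_t\mapsto y_{t+1}\ \ (t<b-1),\qquad y_{b-1}\mapsto-\eta x_0 .
\]
Hence $\cN^t(x_0)=a^tx_t+\eta y_t$ for $1\le t\le b-1$, and
\[
\cN^b(x_0)=(a^b-\eta^2)\,x_0=0 .
\]
Every other basis vector is sent to a multiple of $x_0$ in fewer than $b$ steps. This proves the claim.

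\emph{Step 3: the channel.}
Define the trace-preserving maps
\[
\cT_0(X):=\cN(X)+\tr[X-\cN(X)]\,\chi,\qquad
\cT(X):=(1-\epsilon)\cT_0(X)+\epsilon\tr[X]\,\frac\1r .
\]
Since $\cN(\chi)=0$, induction gives $\cT_0^n(X)=\cN^n(X)+\tr[X-\cN^n(X)]\chi$. So $\cT_0$ is nilpotent on the traceless matrices. The same is true of $\cT$, which equals $(1-\epsilon)\cT_0$ there.

To check complete positivity we use the Choi matrix $J(\cL):=\sum_{i,j}\proj ij\otimes\cL(\proj ij)$, which is positive semidefinite exactly when $\cL$ is completely positive \cite{Choi75}. The map $\cT_0$ is the sum of the channel $X\mapsto\Phi(X)+\tr[X-\Phi(X)]\chi$ and the map
\[
X\mapsto\eta\sum_{k=0}^{b-1}\Big(\tr[x_{k,0}X]\,y_{k,1}-\tr[y_{k,b-1}X]\,(x_{k,0}-b^{-1/2}\chi)\Big).
\]
The latter is $\eta$ times a sum of $2b$ maps $X\mapsto\tr[AX]B$, with $A$ and $B$ Hermitian and of operator norm at most one. Such a map has Choi matrix $A^T\otimes B\ge-\1$. Consequently,
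\[
J(\cT)\ge\Big(\frac\epsilon r-2b\eta\Big)\1=\frac{r-2b}{r^4}\,\1>0 .
\]
Thus $\cT$ is a channel, and $\cT(\rho)\ge(r-2b)r^{-4}\1$ for every state $\rho$. In particular its stationary state has full rank.

\emph{Step 4: an almost fixed traceless matrix.}
Let $P_1:=\sum_je_{j,j}$ and $\sigma:=P_1/b-\chi$, so that $\tr\sigma=0$ and $\|\sigma\|_1=2$. We have $\Phi(P_1)=P_1-(1-a)e_{0,0}$ and $\cF(P_1)=\eta b^{-1/2}\sum_ky_{k,1}$. Therefore
\[
\sigma-\cT_0(\sigma)=\frac{1-a}b\,(e_{0,0}-\chi)-\eta\,b^{-3/2}\sum_{k=0}^{b-1}y_{k,1}.
\]
Now $\sigma-\cT(\sigma)=\epsilon\sigma+(1-\epsilon)(\sigma-\cT_0(\sigma))$. Using $\|y_{k,1}\|_1=\sqrt2$ and $1-a\le-\log a=8(\log r)/b$, we obtain
\[
\frac{\|\sigma-\cT(\sigma)\|_1}{\|\sigma\|_1}\le\epsilon+\eta+\frac{8\log r}{b^2}
\le\frac{2+200\log r}{r^2}\le\frac{201\log r}{r^2}.
\]
The proposition follows from Eq.~\eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(b)]
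First let $\delta=1$. On $\cM_r$, let $\cT'$ be the channel of Prop.~\ref{prop:example} if $r\ge10$, and let $\cT'(X)=\tr[X]\1/r$ otherwise. Denote its stationary state by $\rho$. If $d=r$, take $\cT=\cT'$. If $m=d-r\ge1$, write $\C^d=\C^r\oplus\C^m$ with projections $P$ and $Q$, choose an orthonormal basis $|1\rangle,\dots,|m\rangle$ of $\C^m$, and set
\[
K:=\sum_{j=1}^{m-1}\proj{j+1}{j},\qquad
\cT(X):=\cT'(PXP)+KXK^\dagger+\langle m|X|m\rangle\,\rho .
\]
This is a channel. Its $m$-th power has range in $P\cM_dP$, where $\cT$ agrees with $\cT'$. So $\cT$ is nilpotent on the traceless matrices, and its unique stationary state is $\rho$.

If $m\ge1$, the matrix $\sigma=Q/m-\rho$ satisfies $\sigma-\cT(\sigma)=(\proj11-\rho)/m$, and Eq.~\eqref{eq:test} gives $\tau(\cZ)\ge m$. If $r\ge10$, restriction to $P\cM_dP$ gives $\tau(\cZ)\ge r^2/(201\log r)$. If $r\le9$, the left inequality of Eq.~\eqref{eq:SW} gives $\tau(\cZ)\ge1>r^2/(201\log2r)$.

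For general $\delta$, replace $\cT$ by $(1-\delta)\id+\delta\cT$. This keeps the stationary state, moves the eigenvalue $0$ to $1-\delta$, and multiplies $\cZ$ by $1/\delta$ on the traceless matrices.
\end{proof}

\begin{remark}
The rank in part (a) cannot be replaced by an approximate rank at polynomial accuracy. Fix $k\ge3$ and repeat the proof of Prop.~\ref{prop:example} with $\epsilon=r^{-k}$ and $\eta=r^{-k-2}$. This gives $\delta=1$ and $\tau(\cZ)=\Omega(r^2/(k\log r))$. The stationary state $\rho$ satisfies $(\id-\cT)(\rho-\chi)=\epsilon(\1/r-\chi)$, so $\|\rho-\chi\|_1\le2\epsilon\,\tau(\cZ)\le10\,r^{2-k}$. An almost quadratic condition number is thus compatible with an almost pure stationary state.
\end{remark}

\subsection{The optimal constant for small rank}\label{sec:four}

The lower bound in part (c) uses a model operator with a single eigenvalue as a Kraus operator. These operators are also the extremal examples for resolvents of Hilbert space contractions \cite{DS,Szehr}.

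\begin{proof}[Proof of Thm.~\ref{thm:main}(c)]
Here $m=d-r=(1-o(1))d$. For the upper bound, let $\cT$ be positive and trace-preserving with a unique stationary state, and let $m\ge4$. In Eq.~\eqref{eq:tail} take
\[
\theta=m^{-1/2},\qquad n=\big\lfloor(4m+2\sqrt m\log m)/\delta\big\rfloor .
\]
Since $-\log(1-\theta)\le\theta+\theta^2$ for $\theta\le1/2$, we get $p_n\le(1+4\sqrt m)\,e^4m^{-2}$. Eq.~\eqref{eq:bootstrap} with $c=1$ now gives
\[
\delta\,\tau(\cZ)\le\big(1+O(m^{-3/4})\big)\big(4m+2\sqrt m\log m+5r^2\big)=(4+o(1))\,d .
\]

For the lower bound fix $0<\mu<1$. Let $\cH\subset\ell^2(\mathbb N_0)$ be the $m$-dimensional space of sequences $f(n)=g(n)\mu^{n/2}$, where $g$ is a polynomial of degree less than $m$. The shift $(Kf)(n):=f(n+1)$ is a contraction on $\cH$, and its only eigenvalue is $\sqrt\mu$. Extend $K$ by zero to $\C^r\oplus\cH$, let $P$ and $Q$ project onto the two summands, and define the channel
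\[
\cT(X):=KXK^\dagger+\tr[X-KXK^\dagger]\,P/r .
\]
It fixes $P/r$. Modulo multiples of $P$ it acts as $X\mapsto KXK^\dagger$, whose eigenvalues are $0$ and $\mu$. Hence the stationary state is unique and $\delta=1-\mu$.

For a unit vector $f\in\cH$ put $\sigma:=\frac12(\proj ff-P/r)$. The matrix $\cZ(\sigma)=\sum_{n\ge0}\cT^n(\sigma)$ is traceless and Hermitian, so
\[
\tau(\cZ)\ge\|\cZ(\sigma)\|_1\ge2\tr[Q\cZ(\sigma)]=\sum_{n\ge0}\|K^nf\|^2\ge\sum_{n\ge0}n\,|f(n)|^2 .
\]
The orthonormal polynomials for the weight $\mu^n$ on $\mathbb N_0$ are the normalized Meixner polynomials with parameters $\beta=1$ and $c=\mu$. Those of degrees $0,\dots,m-1$ give an orthonormal basis of $\cH$. By their three-term recurrence \cite[Sec.~9.10]{KLS}, the last quadratic form is represented in this basis by the symmetric tridiagonal matrix with entries
\[
M_{k,k}=\frac{k+(k+1)\mu}{1-\mu},\qquad M_{k-1,k}=\frac{k\sqrt\mu}{1-\mu}.
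\]
Choose $f$ with its last $\ell$ coordinates equal to $\ell^{-1/2}$ and the others zero. Then
\[
\delta\,\tau(\cZ)\ge(m-\ell)\big(1+\mu+2\sqrt\mu\,(1-1/\ell)\big).
\]
Taking $\ell=\lceil\sqrt m\rceil$ and letting $\mu\to1$ gives $\kappa(d,r)\ge4m-O(\sqrt m)$.
\end{proof}

\section{Finite time perturbation bounds}\label{sec:finite}

The finite time estimates of \cite{SW} take a convergence bound as input. Bounds that involve the smallest eigenvalue of the stationary state are not available when that state is pure. The purely spectral bounds of \cite{SRW} do apply, but they depend on the degree of the minimal polynomial, which can be of order $d^2$. Prop.~\ref{prop:tail} supplies a convergence bound on the time scale $d/\delta$.

\subsection{Discrete time}

\begin{theorem}\label{thm:discrete}
Let $\cT$ and $\cE$ be positive, trace-preserving maps on $\cM_d$. Assume that the stationary state of $\cT$ is unique and pure, and let $\delta=\delta(\cT)$. Then for all $n\ge0$
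\begin{equation}\label{eq:mixing}
\tau(\cT^n)\le e^{2d-1-\delta(n+1)/4},
\end{equation}
and for all states $\rho_0,\sigma_0$
\[
\|\cT^n(\rho_0)-\cE^n(\sigma_0)\|_1\le\min\{1,e^{2d-\delta n/4}\}\,\|\rho_0-\sigma_0\|_1+\frac{8d}\delta\,\|\cE-\cT\|_{1\to1}.
\]
\end{theorem}

\begin{proof}
Here $r=1$, so the stationary state is the only state supported in $P$. Eqs.~\eqref{eq:tau}, \eqref{eq:gentle} and \eqref{eq:tailhalf} give
\[
\tau(\cT^n)\le2\sqrt{p_n}\le2\cdot7^{d-1}e^{-\delta(n+1)/4},
\]
which implies Eq.~\eqref{eq:mixing}. As in \cite{SW}, the identity $\cE^n-\cT^n=\sum_{k=0}^{n-1}\cT^k\circ(\cE-\cT)\circ\cE^{n-1-k}$ yields
\[
\|\cT^n(\rho_0)-\cE^n(\sigma_0)\|_1\le\tau(\cT^n)\|\rho_0-\sigma_0\|_1+\|\cE-\cT\|_{1\to1}\sum_{k=0}^{n-1}\tau(\cT^k).
\]
Since also $\tau(\cT^k)\le1$, we have
\[
\sum_{k\ge0}\tau(\cT^k)\le\int_0^\infty\min\{1,e^{2d-1-\delta t/4}\}\,{\rm d}t=\frac{8d}\delta .\qedhere
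\]
\end{proof}

If $\tau(\cT^n)\le1/2$, then submultiplicativity of $\tau$ gives $\tau(\cZ)\le\sum_k\tau(\cT^k)\le2n$. Thm.~\ref{thm:main}(b) with $r=1$ therefore shows that the time scale $d/\delta$ in Eq.~\eqref{eq:mixing} is optimal up to a constant. With $r=d$ it gives channels with spectral gap $\delta$ whose mixing time is $\Omega(d^2/(\delta\log d))$. So the assumption of purity cannot be dropped.

\subsection{Continuous time}

\begin{theorem}
Let $\cT^t=e^{t\fL_\cT}$ and $\cE^t=e^{t\fL_\cE}$ be semigroups of positive, trace-preserving maps on $\cM_d$, with $\fL_\cT\ne0$. Let $\nu$ be the smallest modulus of a nonzero eigenvalue of $\fL_\cT$, and let $r$ be the largest rank of a stationary state of $(\cT^t)_{t\ge0}$. For every stationary state $\rho_2$ of $(\cE^t)_{t\ge0}$ there is a stationary state $\rho_1$ of $(\cT^t)_{t\ge0}$ with
\[
\|\rho_1-\rho_2\|_1\le\frac{44(d-r)+6r^2}\nu\,\|\fL_\cE-\fL_\cT\|_{1\to1}.
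\]
If $r=1$, then for all $t\ge0$ and all states $\rho_0,\sigma_0$
\[
\|\cT^t(\rho_0)-\cE^t(\sigma_0)\|_1\le\min\{1,e^{2d-\nu t/4}\}\,\|\rho_0-\sigma_0\|_1+\frac{8d}\nu\,\|\fL_\cE-\fL_\cT\|_{1\to1}.
\]
\end{theorem}

\begin{proof}
For small $h>0$, no nonzero eigenvalue $\lambda$ of $\fL_\cT$ satisfies $e^{h\lambda}=1$. Then $(\cT^h)^\infty$ is the spectral projection onto $\ker\fL_\cT$ and does not depend on $h$. As $h\to0$,
\[
\delta(\cT^h)/h\to\nu,\qquad\|\cE^h-\cT^h\|_{1\to1}/h\to\|\fL_\cE-\fL_\cT\|_{1\to1}.
\]
For the first claim, put $\rho_1:=(\cT^h)^\infty(\rho_2)$, apply Eq.~\eqref{eq:target} and Thm.~\ref{thm:main}(a) to $\cT^h$ and $\cE^h$, and let $h\to0$. The second claim is trivial for $t=0$. For $t>0$, apply Thm.~\ref{thm:discrete} to $\cT^h$ and $\cE^h$ with $h=t/n$, and let $n\to\infty$.
\end{proof}

The lower bounds carry over as well. For a channel $\cT$, the map $\cT-\id$ generates a semigroup of channels with the same stationary states and with $\nu=\delta(\cT)$.

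\section{Outlook}

In the worst case, the transient dimension contributes linearly to the sensitivity of a fixed point, and the recurrent dimension contributes quadratically up to a logarithm. We have not closed this logarithmic gap. For stationary states of full rank, the worst value of $\delta\,\tau(\cZ)$ is located only between constant multiples of $d^2/\log d$ and $d^2$. In our construction the logarithm appears because the weight $a^b$ must be polynomially small for the depolarizing noise to restore complete positivity. We do not know whether every channel is subject to such a loss.

The channels of Prop.~\ref{prop:example} are not unital. It would be interesting to find the optimal exponent for unital channels, which is the quantum counterpart of the problem studied for doubly stochastic matrices in \cite{MS}.

\end{document}
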